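\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\P{{\bf P}}
\def\C{{\bf C}}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Sym{\mathop{\rm Sym}\nolimits}
\def\Proj{\mathop{\rm Proj}\nolimits}
\def\ot{\otimes}
\def\hA{\widehat A}
\def\cE{{\mathscr E}}
\def\cF{{\mathscr F}}
\def\cN{{\mathscr N}}
\def\cO{{\mathscr O}}
\def\cP{{\mathscr P}}
\def\cV{{\mathscr V}}
\def\a{\alpha}
\def\phi{\varphi}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Pluricanonical maps and Albanese fibers]{Pluricanonical maps of irregular varieties and of their Albanese fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bound for the birationality of the pluricanonical maps of an irregular variety of general type in terms of its Albanese fiber. If these maps are birational on the fiber from degree $r\ge2$ on, they are birational on the variety from degree $3r$ on, and from degree $2r$ on after a general twist. Examples show that both bounds are attained for every $r\ge 2$.
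\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $X$ of general type, let $r(X)$ be the smallest positive integer such that $|mK_X|$ defines a birational map for all $m\ge r(X)$. Chen and Hacon discovered in \cite{CH1} and \cite{CH2} that when $X$ is irregular, its pluricanonical maps can be controlled by those of its Albanese fiber $F$, whatever the dimension of $X$. When $F$ is a point, $|3K_X|$ is birational by their work and that of Jiang, Lahoz, and Tirabassi \cite{JLT}. When $F$ is a curve, so that $r(F)\le3$, Jiang and Sun proved in \cite{JS} that $|4K_X|$ is birational, and the same has been conjectured for $|3K_X|$ (see \cite{YC}). When $F$ is a surface, so that $r(F)\le5$, Sun proved in \cite{Su} that $|6K_X|$ is birational, and $|5K_X|$ is enough for threefolds by \cite{CCCJ}. Jiang gave in \cite{Ji} further criteria for fibers of any dimension.

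These results raise the question whether $r(X)\le\max(3,r(F))$ always holds and, if it does not, what the best bound on $r(X)$ in terms of $r(F)$ is. We answer the first question in the negative and solve the second one whenever $r(F)\ge2$. The full statements are Theorems \ref{bounds} and \ref{examples}; they imply the following.

Let $r\ge2$ be an integer and assume $r(F)\le r$. {\em The system $|mK_X+Q|$ is birational for all $Q\in\Pic^0(X)$ when $m\ge3r$, and for general $Q$ when $m\ge2r$.}

Neither bound can be lowered. {\em Every nonzero principally polarized abelian variety is the Albanese variety of a variety $X$ of general type with $r(F)=r$ and $r(X)=3r$, for which none of the systems $|(2r-1)K_X+Q|$ is birational.}

The examples are the main new point. The upper bounds belong to the line of additive criteria of \cite{CH2} and \cite{Ji}, and come from multiplying twisted sections as in \cite{CH1} and \cite{PP}. We prove them in full, since we need them with no assumption other than birationality on $F$. To each point of $X$ we attach a divisor in $\Pic^0(X)$, of the kind used in \cite{BLNP}, \cite{JLT}, and \cite{Ji}, and we argue as in Lefschetz's theorem on $3\Theta$ (see \S\ref{aux}).

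The examples are quotients of complete intersections in projective bundles by groups built from a finite Heisenberg group (see \S\ref{constr}). Heisenberg quotients were used to construct irregular surfaces in \cite{CH3}, and the use of quotient singularities in large dimension to make many plurigenera vanish is found in \cite{BPT} and \cite{ETW}. All varieties are complex.

\section{Varieties of general type}\label{gt}

A linear system is called {\em birational} if it is nonempty and the associated rational map is birational onto its image. We will use three standard facts.
\begin{itemize}
\item On a variety of general type, every irreducible subvariety through a very general point is of general type. This follows from the countability of the set of components of the Hilbert scheme and from easy addition.
\item A variety $S$ of general type and dimension $e>0$ is not rationally dominated by an abelian variety $B$. Indeed, $k$-canonical forms on a smooth model of $S$ would pull back injectively to pointwise proportional sections of the trivial bundle $(\Omega^e_B)^{\ot k}$, so that all plurigenera of $S$ would be at most $1$.
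\item Let a finite group $G$ act on a smooth projective variety $Y$. Assume that the fixed locus of each $\gamma\ne1$ is empty or has codimension at least the order of $\gamma$. The action is then free in codimension $1$, and $\gamma$ has age at least $1$ at each of its fixed points. By the Reid--Tai criterion (\cite{Re}, \cite{Ta}), $Y/G$ has canonical singularities. If $X$ is a desingularization of $Y/G$ and $Q$ is a line bundle on $Y/G$, we therefore have
\begin{equation}\label{RT}
H^0(X,\omega_X^k\ot Q)=H^0(Y,\omega_Y^k\ot Q)^G\qquad\hbox{for all }k>0.
\end{equation}
\end{itemize}

Let $X$ be a smooth projective variety of general type, with Albanese map $\a:X\to A$. Its {\em Albanese fiber} $F$ is a very general fiber of the Stein factorization of $\a$. We identify $\Pic^0(X)$ with $\hA=\Pic^0(A)$.

\section{Sheaves on abelian varieties}\label{av}

Let $\cP$ be the normalized Poincar\'e bundle on $A\times\hA$ and let $\cP_t$ be its restriction to $\{t\}\times\hA$. The line bundle $\cP_t$ determines $t$.

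Let $X$ be as above and set $\cF_m=\a_*\omega_X^m$. It is well known that
\begin{equation}\label{IT}
H^i(A,\cF_m\ot P)=0\qquad\hbox{for all }i>0,\ m\ge2,\ P\in\hA.
\end{equation}
To see this, let $\overline X$ be the canonical model of $X$ (\cite{BCHM}). It has rational singularities, so $\a$ induces a morphism $\overline\a:\overline X\to A$, and $\cF_m=\overline\a_*\cO_{\overline X}(mK_{\overline X})$. Since $(m-1)K_{\overline X}$ is ample, the Kawamata--Viehweg theorem (\cite{KMM}, Theorem 1-2-5 and Remark 1-2-6) kills both the higher direct images and the higher cohomology of $\cO_{\overline X}(mK_{\overline X})\ot P$.

For $m\ge2$, the Fourier--Mukai transform $\cE_m$ of $\cF_m$ is thus a vector bundle on $\hA$, with fiber $H^0(X,\omega_X^m\ot P)$ at $P$. Since the transform is an equivalence of derived categories (\cite{Muk}, Theorem 2.2), it gives, for each $t\in A$, an isomorphism
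\begin{equation}\label{FM}
\Hom(\cF_m,\C_t)\simeq\Hom(\cE_m,\cP_t).
\end{equation}

We also need finite theta groups (\cite{BL}, Chapter 6). Let now $A$ be any principally polarized abelian variety of dimension $g>0$, let $N\ge3$ be an odd integer, and let $L$ be the $N$th power of a symmetric line bundle that represents the polarization. It is very ample and $h^0(A,L)=N^g$. Its theta group is a central extension of $A[N]$ by $\C^*$, with commutators in $\mu_N$. Since $N$ is odd, raising to the $N$th power is a homomorphism on this group. Its kernel $H$ is a group of exponent $N$ that acts on $L$ and fits into an exact sequence
$$1\to\mu_N\to H\to A[N]\to0,$$
where $\mu_N$ acts on $L$ by scalar multiplication. Let $\sigma$ be an involution of $L$ that lifts $-1_A$. It normalizes $H$.

Let $\pi:A\to A$ be multiplication by $N$. Since $\mu_N$ acts trivially on $L^N$, this bundle descends by $\pi$ to a line bundle $\Theta$. The latter represents the principal polarization, and it is symmetric because $\sigma$ acts on it. For all $a\ge0$ and $Q\in\hA$, we have
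\begin{equation}\label{desc}
H^0(A,L^{Na}\ot\pi^*Q)^H=H^0(A,\Theta^a\ot Q).
\end{equation}
Recall finally that the morphism defined by $\Theta^2$ is invariant under $-1_A$ (\cite{BL}, \S4.8).

\section{Pluricanonical maps of irregular varieties}\label{main}

We state and prove here our two theorems. The lemmas needed for the first one are in \S\ref{aux}, and the construction needed for the second one is in \S\ref{constr}.

\begin{theo}\label{bounds}
Let $X$ be an irregular smooth projective variety of general type, with Albanese fiber $F$. Let $m_1,m_2,m_3$ be integers $\ge2$ such that $|m_1K_F|$ is birational and $|m_2K_F|$ and $|m_3K_F|$ are nonempty.
\begin{itemize}
\item[{\rm a)}] The system $|(m_1+m_2+m_3)K_X+Q|$ is birational for all $Q$ in $\Pic^0(X)$.
\item[{\rm b)}] The system $|(m_1+m_2)K_X+Q|$ is birational for all $Q$ in a dense open subset of $\Pic^0(X)$.
\end{itemize}
\end{theo}

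\begin{theo}\label{examples}
Let $r\ge2$ be an integer and let $A$ be a nonzero principally polarized abelian variety. There is a smooth projective variety $X$ of general type, with Albanese variety $A$ and Albanese fiber $F$, such that
\begin{itemize}
\item[{\rm a)}] $|kK_F|$ is empty for $0<k<r$ and birational for all $k\ge r$;
\item[{\rm b)}] for $0<k<2r$, no system $|kK_X+Q|$, with $Q\in\Pic^0(X)$, is birational;
\item[{\rm c)}] for $0<k<3r$, the system $|kK_X|$ is not birational.
\end{itemize}
\end{theo}

For instance, $|kK_F|$ may be birational for all $k\ge2$ while none of $|3K_X|$, $|4K_X|$, and $|5K_X|$ is.

\begin{proof}[Proof of Theorem \ref{bounds}]
We first fix notation common to both parts. Let $m\ge2$ and $x\in X$. Once a basis of the fiber of $\omega_X$ at $x$ is chosen, evaluation at $x$ defines a morphism $\cF_m\to\C_{\a(x)}$, hence by (\ref{FM}) a morphism
$$e^m_x:\cE_m\to\cP_{\a(x)}.$$
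Its fiber at $P$ is the evaluation of sections of $\omega_X^m\ot P$ at $x$. When $e^m_x\ne0$, we let $D^m_x$ be the divisorial part of its zero scheme. This is an effective, possibly zero, divisor in $\hA$. We write $x\sim_my$ if $e_x^m$ and $e_y^m$ are nonzero and proportional at the generic point of $\hA$.

By Lemma \ref{inj}, there is a dense open subset $U$ of $X$ on which the $e_x^{m_i}$ are all nonzero and such that, for $x$ and $y$ in $U$,
\begin{equation}\label{sep}
x\sim_{m_1}y\quad\hbox{and}\quad D_x^{m_1}=D_y^{m_1}\quad\Longrightarrow\quad x=y.
\end{equation}
By Lemma \ref{mult}, the systems under consideration have no base points in $U$.

\medskip
\noindent{\bf Three summands.} Let $x$ and $y$ be points of $U$ with the same image by $|(m_1+m_2+m_3)K_X+Q|$. Lemma \ref{mult} gives $x\sim_{m_1}y$ and
$$\sum_{i=1}^3p_i^*(D_x^{m_i}-D_y^{m_i})=0$$
on $T=\{(P_1,P_2,P_3)\in\hA^3\mid P_1\ot P_2\ot P_3=Q\}$. For $i\ne j$, the map $(p_i,p_j):T\to\hA^2$ is an isomorphism, so no two terms of this sum have a common component. Each term is therefore zero, and $x=y$ by (\ref{sep}). This proves a).

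\medskip
\noindent{\bf Two summands.} Let $\phi_Q$ be the morphism defined on $U$ by the system $|(m_1+m_2)K_X+Q|$, and set
$$Z=\{(x,y,Q)\in U\times U\times\hA\mid x\ne y,\ \phi_Q(x)=\phi_Q(y)\}.$$
This set is locally closed, since the last condition says that $e_x^{m_1+m_2}$ and $e_y^{m_1+m_2}$ are proportional at $Q$. Let $\iota_Q$ be the involution $P\mapsto Q\ot P^{-1}$ of $\hA$. For $(x,y,Q)\in Z$, Lemma \ref{mult} gives $x\sim_{m_1}y$ and
\begin{equation}\label{swap}
D_y^{m_1}+\iota_Q^*D_y^{m_2}=D_x^{m_1}+\iota_Q^*D_x^{m_2}.
\end{equation}

Assume that the set of $Q$ for which $\phi_Q$ is not birational is Zariski dense. For such a $Q$, choose a dense open subset $U'$ of $U$ on which $\phi_Q$ is flat over its image. The fiber product of $U'$ with itself over this image has a component other than the diagonal, and this component dominates both factors. Since $Z$ has finitely many irreducible components, one of them, say $Z_0$, dominates $U\times\hA$ by each of the projections $(x,Q)$ and $(y,Q)$.

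Shrink $Z_0$ so that the projection $(x,Q)$ is smooth, and pick a point $(x,y_0,Q_0)$ of $Z_0$ with $y_0$ very general in $X$. From now on, $x$ is fixed. Let $Z'\subset U\times\hA$ be the component through $(y_0,Q_0)$ of the fiber of $Z_0$ over $x$. It is smooth and dominates $\hA$. The closure $S$ of its image in $X$ contains $y_0$, hence is a point or is of general type.

We claim that $Z'\to\hA$ is injective. By (\ref{swap}), each $(y,Q)\in Z'$ satisfies
\begin{equation}\label{BB}
D_y^{m_1}=B_1+\iota_Q^*B_2
\end{equation}
for some divisors $B_1$ and $B_2$ with $0\le B_i\le D_x^{m_i}$. There are only finitely many such pairs $(B_1,B_2)$. For each of them, both sides of (\ref{BB}) define morphisms from $Z'$ to the Hilbert scheme of $\hA$ (Lemma \ref{fam}), so (\ref{BB}) is a closed condition. As $Z'$ is irreducible, a single pair works for all its points. Thus $Q$ determines $D_y^{m_1}$. Since all these points $y$ satisfy $y\sim_{m_1}x$, the claim follows from (\ref{sep}).

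The map $Z'\to\hA$ is therefore birational, and $S$ is rationally dominated by $\hA$. By \S\ref{gt}, this forces $S=\{y_0\}$. Now (\ref{swap}) shows that $\iota_Q^*(D_x^{m_2}-D_{y_0}^{m_2})$ does not depend on $Q$, for $Q$ in a dense open subset of $\hA$. This divisor is then invariant under all translations, hence zero. We get $D_x^{m_1}=D_{y_0}^{m_1}$, and $x=y_0$ by (\ref{sep}). This contradicts the definition of $Z$ and proves b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Take the variety $X$, the map $u$, and the involution $\sigma$ of Proposition \ref{ex}. For $0<k<r$, the system $|kK_F|$ is empty, hence so are all the systems $|kK_X+Q|$.

Since $(u,\a)$ is birational onto its image, so is $u\vert_F$. It follows that $|kK_F|$ is birational for $r\le k<2r$. Every integer $k\ge r$ is a sum of integers in this range, and a) follows.

For $r\le k<2r$, the map defined by $|kK_X+Q|$ is $u$, because $h^0(A,\Theta\ot Q)=1$. For $2r\le k<3r$, the map defined by $|kK_X|$ is the composition of $(u,\a)$ with the morphism defined by $\cO(2)\boxtimes\Theta^2$. In both cases, the map is invariant under $\sigma$. Since $\sigma$ lifts $-1_A$ and $\a$ is surjective, $\sigma$ is not the identity. This proves b) and c).
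\end{proof}

Together, the two theorems give the optimal bounds.

\begin{coro}
Let $r\ge2$ be an integer. Consider all irregular smooth projective varieties $X$ of general type whose Albanese fiber satisfies $r(F)=r$.
\begin{itemize}
\item[{\rm a)}] The largest value of $r(X)$ is $3r$.
\item[{\rm b)}] The smallest integer $m_0$ such that $|mK_X+Q|$ is birational for all these $X$, all $m\ge m_0$, and $Q$ general in $\Pic^0(X)$, is $2r$.
\end{itemize}
\end{coro}

\begin{proof}
Apply Theorem \ref{bounds} with $m_2=m_3=r$, and with $m_1=m-2r$ for a) and $m_1=m-r$ for b). By Theorem \ref{examples}, the resulting bounds are attained.
\end{proof}

\section{Evaluation divisors in $\Pic^0(A)$}\label{aux}

We keep the notation $e_x^m$, $D_x^m$, and $\sim_m$ from the proof of Theorem \ref{bounds}, and establish the three lemmas quoted there.

\begin{lemm}\label{inj}
Let $m\ge2$.
\begin{itemize}
\item[{\rm a)}] If $|mK_F|$ is nonempty, $e_x^m$ is nonzero for all $x$ in a dense open subset of $X$.
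\item[{\rm b)}] If $|mK_F|$ is birational, this open subset can be chosen so that any two of its points $x$ and $y$ with $x\sim_my$ and $D_x^m=D_y^m$ are equal.
\end{itemize}
\end{lemm}

\begin{proof}
For $t$ general in $\a(X)$, the space $\cF_m\ot\C_t$ is, by base change, the direct sum of the spaces of $m$-canonical forms on the connected components of $\a^{-1}(t)$. Let $\varepsilon_x$ be the linear form on $\cF_m\ot\C_{\a(x)}$ given by evaluation at $x$. Under the assumption of a), it is nonzero for $x$ general, hence so is $e_x^m$ by (\ref{FM}).

Under the assumption of b), the rational map $x\mapsto[\varepsilon_x]$ from $X$ to $\P(\cF_m)$ is birational onto its image, hence injective on a dense open subset. Let $x$ and $y$ be in this subset, with $x\sim_my$. We have $e_x^m=fe_y^m$, where $f$ is a rational section of $\cP_{\a(x)}\ot\cP_{\a(y)}^{-1}$ with divisor $D_x^m-D_y^m$. If this divisor is zero, $f$ is a trivialization, so that $\a(x)=\a(y)$ and $f$ is a constant. By (\ref{FM}), the forms $\varepsilon_x$ and $\varepsilon_y$ are then proportional, and $x=y$.
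\end{proof}

\begin{lemm}\label{mult}
Let $s\ge2$, let $m_1,\dots,m_s$ be integers $\ge2$ with sum $m$, and let $Q\in\hA$. Set
$$T=\{(P_1,\dots,P_s)\in\hA^s\mid P_1\ot\cdots\ot P_s=Q\},$$
with projections $p_i:T\to\hA$. Let $x$ and $y$ be points of $X$ such that all the $e_x^{m_i}$ and $e_y^{m_i}$ are nonzero. Then $x$ and $y$ are not base points of $|mK_X+Q|$. If this system maps them to the same point, we have $x\sim_{m_i}y$ for all $i$, and
$$\sum_{i=1}^sp_i^*D_x^{m_i}=\sum_{i=1}^sp_i^*D_y^{m_i}.$$
\end{lemm}

\begin{proof}
By the seesaw principle, the line bundle $\bigotimes_i(1_A\times p_i)^*\cP$ on $A\times T$ is the pullback of $Q$. Multiplication of sections thus defines a morphism
$$\bigotimes_{i=1}^sp_i^*\cE_{m_i}\longrightarrow H^0(X,\omega_X^m\ot Q)\ot\cO_T.$$
Its composition with evaluation at $x$ is $\bigotimes_ip_i^*e_x^{m_i}$. This is nonzero, because $T$ is irreducible and each $p_i$ is surjective. Hence $x$ is not a base point, and neither is $y$.

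If $x$ and $y$ have the same image, the morphisms $\bigotimes_ip_i^*e_x^{m_i}$ and $\bigotimes_ip_i^*e_y^{m_i}$ differ by an isomorphism between their targets. Proportional nonzero decomposable tensors have proportional factors, so $x\sim_{m_i}y$ for all $i$. Moreover, orders of vanishing along a prime divisor add up in tensor products and the $p_i$ are smooth. The divisorial part of the zero scheme of $\bigotimes_ip_i^*e_x^{m_i}$ is therefore $\sum_ip_i^*D_x^{m_i}$. The same holds for $y$, and the lemma follows.
\end{proof}

\begin{lemm}\label{fam}
Let $m\ge2$ and $x\in X$. Let $Z$ be a smooth variety with a morphism $y:Z\to X$ such that $y(z)\sim_mx$ for all $z\in Z$. The map $z\mapsto D^m_{y(z)}$ is a morphism from $Z$ to the Hilbert scheme of $\hA$.
\end{lemm}

\begin{proof}
Set $\cN=\cP_{\a(x)}(-D_x^m)$. The morphism $e_x^m$ induces a morphism $\cE_m\to\cN$ which is surjective outside a closed subset $\Sigma$ of codimension at least $2$ in $\hA$. The $e_{y(z)}^m$ fit together into a morphism from the pullback of $\cE_m$ to a line bundle on $Z\times\hA$. Over $Z\times(\hA\smallsetminus\Sigma)$, this morphism vanishes on the kernel of $\cE_m\to\cN$, hence factors through the pullback of $\cN$.

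We obtain a section of a line bundle, which extends to the smooth variety $Z\times\hA$. Its restriction to $\{z\}\times\hA$ is nonzero, with divisor $D_{y(z)}^m$. Its zero scheme is therefore a relative effective Cartier divisor over $Z$ with the required fibers.
\end{proof}

\section{Quotients of invariant complete intersections}\label{constr}

It remains to construct the varieties used in Theorem \ref{examples}. Fix an integer $r\ge2$ and a principally polarized abelian variety $A$ of dimension $g>0$. We use the notation $L$, $H$, $\sigma$, $\pi$, and $\Theta$ of \S\ref{av}, with
$$N=2r-1.$$

\begin{prop}\label{ex}
There exist a smooth projective variety $X$ of general type, whose Albanese map $\a:X\to A$ is surjective with connected general fiber $F$, a birational involution $\sigma$ of $X$, and a rational map $u:X\dashrightarrow\P^{n-1}$, with the following properties.
\begin{itemize}
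\item[{\rm a)}] We have $u\circ\sigma=u$ and $\a\circ\sigma=-\a$.
\item[{\rm b)}] The map $(u,\a):X\dashrightarrow\P^{n-1}\times A$ is birational onto its image.
\item[{\rm c)}] For $0<k<r$, the system $|kK_F|$ is empty.
\item[{\rm d)}] Let $r\le k<3r$, let $a=\lfloor k/r\rfloor$, and let $Q\in\hA$. The map defined by $|kK_X+Q|$ is the composition of $(u,\a)$ with the map defined by $\cO(a)\boxtimes(\Theta^a\ot Q)$. The map defined by $|kK_F|$ is the composition of $u\vert_F$ with the $a$th Veronese embedding.
\end{itemize}
\end{prop}

\begin{proof}
Choose a prime number $p>18r^2$ and consider the groups
$$G_0=\mu_N\times\mu_p\ \subset\ G=H\times\mu_p\ \subset\ G^+=(H\rtimes\langle\sigma\rangle)\times\mu_p.$$
They act on $A$ and on $L$, the factor $\mu_p$ acting trivially. Let $\chi$ be the character of $G^+$ given by the projection to $\mu_p$. Since $p$ is prime to $N$ and to $4r+2$, we may choose an integer $v$ such that
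\begin{equation}\label{vv}
v\ge Np,\qquad N^{g+1}\mid v,\qquad(4r+2)v\equiv3N\pmod p.
\end{equation}
Set
$$d=|G^+|,\qquad c=v+3,\qquad n=(d-1)c,\qquad M=n+1+v=cd-2.$$
Note that $p$ divides $d$. Define representations of $G^+$ by
$$V_1=(\chi^{2r-2})^{\oplus n},\qquad V_2=\chi^{-1},\qquad V_3=\bigl(H^0(A,L)\ot\chi^{6r}\bigr)^{\oplus v/N^g}.$$
Their dimensions are $n$, $1$, and $v$. The vector bundle
$$\cV=\bigl((V_1\oplus V_2\oplus V_3)\ot\cO_A\bigr)\oplus(L\ot\chi^{-2})$$
is $G^+$-equivariant, so $G^+$ acts on the $\P^M$-bundle
$$\rho:W=\Proj(\Sym\cV)\to A$$
and on $\cO_W(1)$. Let $\Delta\subset W$ be the divisor on which the map $\rho^*L\to\cO_W(1)$ vanishes.

\medskip
\noindent{\bf Step 1: the equations.} Set $\Lambda=H^0(W,\cO_W(d))^{G^+}$. For every section $s$ of $\cO_W(1)$, the product $\prod_{\gamma\in G^+}\gamma s$ belongs to $\Lambda$. It vanishes at a point if and only if $s$ vanishes somewhere on the orbit of that point. Since $\cO_W(1)$ is globally generated, $\Lambda$ has no base points.

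Since $L$ is very ample, $\cO_W(1)$ separates any point outside $\Delta$ from all other points of $W$. The same products then give the following property.
\begin{equation}\label{orb}
\parbox{0.82\textwidth}{If $x\in W\smallsetminus\Delta$, the common zero set of the elements of $\Lambda$ that vanish at $x$ is the orbit $G^+x$.}
\end{equation}

Let $Y\subset W$ be the zero scheme of $c$ general elements of $\Lambda$. It is smooth of codimension $c$ and stable under $G^+$. As $c\le M-2$, it surjects onto $A$, and its general fiber $Y_t$ is a smooth complete intersection of dimension at least $2$ in $\P^M$.

Let $B$ be a line bundle on $A$ and let $0\le k<d$. For $1\le j\le c$, the line bundle $\cO_W(k-jd)\ot\rho^*B$ has no cohomology in degrees $<M$. The Koszul complex thus shows that restriction is an isomorphism
\begin{equation}\label{kos}
H^0(A,\Sym^k\cV\ot B)\simeq H^0(Y,\cO_Y(k)\ot\rho^*B).
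\end{equation}
In particular, $Y$ is connected. Similarly, $\Sym^k(\cV\ot\C_t)\simeq H^0(Y_t,\cO_{Y_t}(k))$.

\medskip
\noindent{\bf Step 2: the canonical bundle.} The group $H$ has exponent $N$, which divides $v/N^g$, so it acts trivially on $\det V_3$. Since $n\equiv-v-3\pmod p$, the weight of $\mu_p$ on $\det\cV$ is
$$(2r-2)n-1+6rv-2\equiv(4r+2)v-3N\equiv0\pmod p$$
by (\ref{vv}). Hence $\det\cV\simeq L$ as $G$-equivariant line bundles. Moreover, $G$ acts on $A$ by translations, so $\omega_A$ is equivariantly trivial, and the equations of $Y$ are invariant. The relative Euler sequence and adjunction give a $G$-equivariant isomorphism
\begin{equation}\label{can}
\omega_Y\simeq\cO_Y(cd-M-1)\ot\rho^*L=\cO_Y(1)\ot\rho^*L.
\end{equation}
This line bundle is ample, because $\cV\ot L$ is a direct sum of ample line bundles. Its restriction to $Y_t$ is $G_0$-equivariantly isomorphic to $\omega_{Y_t}$.

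\medskip
\noindent{\bf Step 3: the quotient.} The elements of $G\smallsetminus G_0$ act on $A$ by nonzero translations and have no fixed points. A nontrivial element $(\zeta,\eta)$ of $G_0$ acts on $V_1$ by the scalar $\eta^{2r-2}$ and on $V_3$ by the scalar $\zeta\eta^{6r}$. These scalars are different, because $p$ is prime to $N$ and to $4r+2$. Each eigenbundle of $(\zeta,\eta)$ in $\cV$ therefore omits $V_1$ or $V_3$, so that its fixed locus in $W$ has codimension at least $\min(n,v)\ge Np=|G_0|$.

Since $\Lambda$ has no base points, $Y$ meets the finitely many components of these fixed loci properly. The fixed loci in $Y$, and in its general fiber $Y_t$, are thus empty or of codimension at least $|G_0|$. By \S\ref{gt}, the quotients $Y/G$ and $Y_t/G_0$ have canonical singularities and (\ref{RT}) applies to both. Their canonical divisors are ample by Step 2.

Let $X$ be a desingularization of $Y/G$. It is of general type, and $\pi\circ\rho$ induces a surjective morphism $\a:X\to A$ whose general fiber $F$ is a desingularization of some $Y_t/G_0$. Since $Y_t$ is connected and has no nonzero holomorphic $1$-forms, every morphism from $X$ to an abelian variety contracts $F$, hence factors through $\a$. Thus $\a$ is the Albanese map of $X$.

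The sections in $V_1$ define a $G^+$-invariant rational map $\widetilde u:W\dashrightarrow\P^{n-1}$, which induces $u$ on $X$. The element $\sigma$ of $G^+$ induces a birational involution of $X$, and a) holds.

\medskip
\noindent{\bf Step 4: proof of b).} Let $W^0$ be the set of points $x\in W\smallsetminus\Delta$ at which $\widetilde u$ is defined and such that $\pi\rho(x)$ is not a $2$-torsion point. The fibers of
$$\Psi=(\widetilde u,\pi\circ\rho):W^0\to\P^{n-1}\times A$$
have dimension $M-(n-1)=c-1$. For $x\in W^0$, set
$$R_x=\Psi^{-1}(\Psi(x))\smallsetminus Gx.$$
This set does not meet $G^+x$, since the points of $\sigma Gx$ lie over $-\pi\rho(x)\ne\pi\rho(x)$. By (\ref{orb}), the elements of $\Lambda$ that vanish at $x$ have no common zero on $R_x$. As $\dim R_x<c$, the same is true of $c$ general such elements.

The incidence variety $I=\{(x,f)\in W^0\times\Lambda^c\mid f(x)=0\}$ is a vector bundle over $W^0$, hence is irreducible, and it dominates $\Lambda^c$. The pairs $(x,f)$ such that $f$ has a zero on $R_x$ form a constructible subset of $I$. We have just seen that this subset is dense in no fiber of $I\to W^0$, so it is not dense in $I$. For general equations $f$, a general point $x$ of $Y$ therefore satisfies $Y\cap\Psi^{-1}(\Psi(x))=Gx$. This proves b).

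\medskip
\noindent{\bf Step 5: proof of c) and d).} Let $0<k<3r$; in particular, $k<d$. By (\ref{RT}), (\ref{kos}), and (\ref{can}), we have
$$H^0(X,\omega_X^k\ot Q)=H^0(A,\Sym^k\cV\ot L^k\ot\pi^*Q)^G.$$
Before taking invariants, the right-hand side is the direct sum of the spaces
\begin{equation}\label{summand}
\Sym^aV_1\ot V_2^{\ot i}\ot\Sym^lV_3\ot\chi^{-2j}\ot H^0(A,L^{j+k}\ot\pi^*Q),
\end{equation}
where $a,i,l,j$ are nonnegative integers with sum $k$. The group $\mu_p$ acts on (\ref{summand}) with weight
$$w=(2r-2)a-i+6rl-2j.$$
Since $|w|\le6rk<p$, there can be invariants only if $w=0$. If $l>0$, we have $w\ge6r-2k>0$. Hence $w=0$ if and only if $l=0$ and $i+2j=(2r-2)a$. Together with $a+i+j=k$, this is equivalent to
$$l=0,\qquad i=2(k-ra),\qquad j=Na-k.$$
These integers are nonnegative exactly when $ra\le k\le(2r-1)a$. There is no such $a$ if $k<r$. The only one is $a=1$ if $r\le k<2r$, and $a=2$ if $2r\le k<3r$.

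In the last two cases, $j+k=Na$. Since $H$ acts trivially on $V_1$ and $V_2$, formula (\ref{desc}) gives
$$H^0(X,\omega_X^k\ot Q)\simeq\Sym^aV_1\ot H^0(A,\Theta^a\ot Q).$$
On $Y$, these sections are the pullbacks of the sections of $\cO(a)\boxtimes(\Theta^a\ot Q)$, multiplied by a common factor. This factor is the product of the $i$th power of a generator of $V_2$ and the $j$th power of the equation of $\Delta$. This proves the first assertion of d).

For the fiber, (\ref{RT}) gives
$$H^0(F,\omega_F^k)=(\Sym^k\cV\ot L^k\ot\C_t)^{G_0}.$$
The same count of weights shows that this space is zero for $k<r$. For $r\le k<3r$, the $\mu_p$-invariant part is $\Sym^aV_1$ times the same common factor, and $\mu_N$ acts trivially on it because $j+k=Na$. This proves c) and completes the proof of d).
\end{proof}

\begin{rema}\upshape
The Albanese fibers of these examples have very large dimension, more than three million already for $r=2$ and $g=1$. They leave open the possibility that $r(X)\le\max(3,r(F))$ when $F$ has small dimension. We have also not determined the optimal bound when $r(F)=1$. In that case, Theorem \ref{bounds} gives $r(X)\le6$, whereas $|3K_X|$ is birational when $F$ is a point (\cite{JLT}).
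\end{rema}

\end{document}
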